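\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ap}{\alpha'}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\mat}[1]{\mathsf{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf The connection problem for high-energy string amplitudes\\ at all multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the fixed-angle high-energy transseries of tree-level open string integrals for any number $n$ of external states, at all real kinematics with non-vanishing channel invariants and non-degenerate saddles. The intersection matrix of the Lefschetz thimbles obeys a positivity condition, which allows the thimbles to be recovered by a Gram--Schmidt procedure. The connection matrix then becomes a finite product of explicit factors, computed from the inverse KLT kernel and the values of the action at the saddles along a path in kinematic space. No flow equation has to be solved. A Gauss decomposition of the intersection matrix gives all Stokes constants. It shows that for $n\geq5$ the saddle series have infinitely many Stokes rays already in the convergent region, so they are not of Stirling type. For physical $2\to n-2$ scattering with outgoing momenta close to the transverse plane we obtain a closed form for every $n$: the connection matrix is the inverse Varchenko matrix of the braid arrangement.
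\end{abstract}

\tableofcontents

\section{Introduction}

A saddle-point expansion attaches a divergent series to each critical point of an integral. Two kinds of global information are needed to rebuild the integral from these series. The \emph{Stokes constants} describe how their Borel sums jump when the large parameter is rotated. The \emph{connection coefficients} give the multiplicity with which each saddle contributes to a given contour. Both are intersection numbers of Lefschetz thimbles. Thimbles are defined by a gradient flow, so these numbers are hard to compute beyond one dimension.

For string amplitudes at high energy and fixed angles \cite{GM}, the $n$-point disk integral has $(n-3)!$ saddles, each repeated on infinitely many sheets of the Koba--Nielsen factor. At four points their multiplicities are known \cite{MizeraThesis,MP,Yoda}, and Kervyn and Stieberger have recently given the full transseries \cite{KS}. For $n\geq5$ they construct formal expansions from difference equations in the Mandelstam invariants, following the theory of \cite{Aomoto75,AK}. These expansions are fixed only up to periodic functions, and the resulting connection problem is left open in \cite{KS}. Its solution is known in a cone of unphysical kinematics where all saddles are real \cite{Varchenko95,CMZ}. As noted in \cite{KS}, Aomoto treated the ${}_3F_2(1)$ integrals that underlie the five-point amplitude \cite{Aomoto87}. Physical amplitudes of higher multiplicity have been evaluated numerically \cite{EM}, but to our knowledge their saddle multiplicities have not been determined.

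In this work we solve the connection problem for all $n$. We write each disk integral as
\begin{equation}\label{main}
Z_\tau(\ap)=\sum_{a=1}^{(n-3)!}\mat P_{\tau a}\,\Phi_a(\ap),
\end{equation}
where $\Phi_a$ is the Borel sum of the series at the $a$-th saddle, and we obtain three results.
\begin{enumerate}
\item For all real kinematics with non-zero channel invariants and non-degenerate saddles, $\mat P$ is the finite product \eqref{product}. The only input is the inverse KLT kernel, together with the saddles and their actions along a path.
\item All Stokes constants follow from a single Gauss decomposition, see \eqref{StokesL} and \eqref{StokesD}. In the cone of real saddles the matrix to be decomposed is the inverse KLT kernel itself.
\item On an open set of physical $2\to n-2$ kinematics, $\mat P$ has the closed form \eqref{physical} for every $n$. Only the saddles labelled by separable permutations contribute to a given colour ordering.
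\end{enumerate}
The four- and five-point formulae below serve as checks and illustrations, and we claim no priority for them.

Several ingredients come from earlier work. Mizera identified the inverse KLT kernel with a matrix of twisted intersection numbers \cite{MizeraKLT}, in the sense of Kita and Yoshida \cite{KY}. For a single-valued action, the relation between intersection and Stokes matrices is classical, as is their wall-crossing \cite{AGV,CV}. Kontsevich and Soibelman developed the wall-crossing theory of multivalued actions, including general results on resurgence and on the rationality of Stokes data \cite{KoSo}; see also \cite{Shamoto,LLT}. The idea of extracting infinitely many Stokes constants by factorizing one matrix of $q$-series appears in complex Chern--Simons theory \cite{GGM}. Crew and Feldbrugge have recently obtained intersection numbers for oscillatory integrals from the adjacency of saddles, also without integrating the flow \cite{CF}. The additional difficulties here are the infinite number of sheets and the escape of saddles to the boundary of moduli space. We deal with the first by a reduction formula, analogous to size reduction of lattice bases \cite{LLL}, and with the second by a local rule at each factorization channel.

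\paragraph{Outline.}
In \S\ref{sec:setup} we fix conventions for twisted cycles, thimbles and Borel sums. In \S\ref{sec:stokes} we derive the positivity condition, the reduction formula and the Stokes constants. The connection problem for general kinematics is solved in \S\ref{sec:connection}, and the closed form in physical kinematics is derived in \S\ref{sec:physical}. We conclude in \S\ref{sec:conclusion}. Appendix~\ref{app:flow} contains the estimates for the gradient flow, and Appendix~\ref{app:wall} the analysis near a factorization channel.

\section{Twisted cycles and thimbles of tree-level string amplitudes}\label{sec:setup}

\subsection{Disk integrals and the inverse KLT kernel}

Let $d=n-3$, $r=(n-3)!$ and $N=n(n-3)/2$. On $X=\mathcal M_{0,n}$ we fix $(z_1,z_{n-1},z_n)=(0,1,\infty)$ and consider
\begin{equation}\label{disk}
Z_\tau(\ap)=\int_{C_\tau}\omega\prod_{i<j<n}|z_{ij}|^{\ap s_{ij}},\qquad
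C_\tau=\{0<z_{\tau(2)}<\dots<z_{\tau(n-2)}<1\}.
\end{equation}
Here $\omega$ is a rational $d$-form without poles on $X$, for instance a Parke--Taylor form. All chambers are oriented by $\dd z_2\cdots\dd z_{n-2}$, and the integrals are defined by meromorphic continuation. Our $s_{ij}$ are real and equal $-\hat s_{ij}$ of \cite{KS}, so timelike channels are negative. The $N$ invariants with $i<j<n$ and $(i,j)\neq(1,n-1)$ are independent and form a vector $s$. To a channel $I$ belong the invariant $s_I=\sum_{i<j\in I}s_{ij}$ and a boundary divisor $\mathcal D_I$ of the Deligne--Mumford compactification $\overline X$.

To keep track of branches we use the covering $\tilde X\to X$ whose points carry numbers $\ell_{ij}$ with $e^{\ell_{ij}}=\pm z_{ij}$. An element $\gamma\in(\frac12\mathbb Z)^N$ acts by $\ell\mapsto\ell+2\pi i\gamma$. The action and the \emph{height} are
\begin{equation}
S=-\sum s_{ij}\ell_{ij},\qquad h=\Re S .
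\end{equation}
Since $s$ is real, $h$ is single-valued on $X$. The element $\gamma$ multiplies $e^{-\ap S}$ by $q^\gamma=e^{2\pi i\ap\gamma\cdot s}$. We treat the $q^\gamma$ as formal monomials until an integral is evaluated, and set
\begin{equation}
\Lambda=\mathbb Z[q_{ij}^{\pm1/2}],\qquad q_I=e^{2\pi i\ap s_I},\qquad f_I=\frac{q_I}{1-q_I}.
\end{equation}
A bar denotes $q^\gamma\mapsto q^{-\gamma}$, and a dagger denotes the barred transpose. Chambers are lifted with all $\ell_{ij}$ real.

We use the following standard facts \cite{AK,KY,MizeraKLT}. Let $\mathcal N\subset\tilde X$ be the preimage of a regular neighbourhood of the boundary of $\overline X$. The map $H_d(\tilde X)\to H_d(\tilde X,\mathcal N)$ becomes an isomorphism once all $1-q_I$ are inverted; its inverse is called regularization. Over the fraction field of $\Lambda$ both groups give an $r$-dimensional space $\mathcal H$ with basis $C_\tau$. It carries the intersection form
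\begin{equation}\label{form}
\langle A,B\rangle=\sum_\gamma(A\cdot\gamma B)\,q^\gamma,\qquad
\langle B,A\rangle=(-1)^d\,\overline{\langle A,B\rangle},
\end{equation}
where one of the two cycles is regularized and $X$ is oriented by $\dd^d\Re z\wedge\dd^d\Im z$. The form is linear in $A$ and antilinear in $B$. Up to the orientations of the chambers and a factor $(i/2)^d$,
\begin{equation}
\mat m_{\tau\rho}=\langle C_\tau,C_\rho\rangle
\end{equation}
is the inverse string KLT kernel, which is known for all $n$ \cite{MizeraKLT}. For example, $\mat m_{\tau\tau}=\sum_F\prod_{I\in F}f_I$, where $F$ runs over all sets of mutually compatible planar channels, including the empty set.

\subsection{Thimbles and Borel sums}\label{sec:thimbles}

We call $s$ \emph{regular} if all $s_I\neq0$. There are then $r$ saddles, counted with multiplicity. We call $s$ \emph{admissible} if in addition they are non-degenerate. For each saddle we choose a lift to $\tilde X$, with action $S_a$ and height $h_a$, and a square root of the Hessian determinant. These choices are continued along with the parameters.

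For $\cos\theta\neq0$, the thimble $J_a(\theta)$ is the union of the gradient lines of $\Re(e^{i\theta}S)$ that leave the $a$-th saddle. On it $S-S_a\in e^{-i\theta}\mathbb R_{\geq0}$. In suitable coordinates its tangent space at the saddle is $e^{-i\theta/2}\mathbb R^d$, which fixes its orientation. We call $\theta$ a \emph{Stokes angle} if a gradient line joins two saddles. We always take $|\theta|<\pi/2$ and refer to $J_a(\theta+\pi)$ as the dual thimble.

The following properties hold for admissible $s$ and are derived in Appendix~\ref{app:flow}.
\begin{itemize}
\item[(i)] Stokes angles are isolated in $(-\pi/2,\pi/2)$. Away from them, thimbles and dual thimbles are properly embedded discs. Their classes in $\mathcal H$ are locally constant in $(s,\theta)$ and independent of the metric.
\item[(ii)] For large $R$, the module $M(s)=H_d(\tilde X,\{h>R\})$ is free of rank $r$ over $\Lambda$ and embeds in $\mathcal H$. Each of its elements becomes a compact cycle after multiplication by a product of factors $1-q_I$.
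\item[(iii)] For large $\Re(e^{-i\theta}\ap)$, the integral
\begin{equation}\label{Borel}
\Phi_a^\theta(\ap)=\int_{J_a(\theta)}e^{-\ap S}\omega\;\sim\;e^{-\ap S_a}\sum_{k\geq0}c_{a,k}\,\ap^{-d/2-k}
\end{equation}
converges. It is the Borel sum of the saddle series along $e^{-i\theta}\mathbb R_+$, and it equals the period of the regularized class of $J_a(\theta)$.
\end{itemize}

By (ii), an antilinear map from $M(s)$ to an integral domain containing $\Lambda$ is fixed by its values on compact cycles. A dual thimble does not meet $\{h>R\}$, so counting intersections with it defines such a map. Hence $\langle J_a(\theta+\pi),B\rangle$ can be computed without regularization for every $B\in M(s)$. Away from Stokes angles, a thimble meets a dual thimble only at a common saddle, and so
\begin{equation}\label{dual}
\langle J_a(\theta+\pi),J_b(\theta)\rangle=\delta_{ab}.
\end{equation}
Pairing with the dual thimbles thus maps $M(s)\simeq\Lambda^r$ onto $\Lambda^r$. This map is therefore bijective, and the thimbles form a basis of $M(s)$. The matrix in \eqref{main} is defined by $C_\tau=\sum_a\mat P_{\tau a}J_a(\theta)$.

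We have $h\geq h_a$ on $J_a(\theta')$ and $h\leq h_b$ on $J_b(\theta+\pi)$, with equality only at the saddles. For any two non-Stokes angles it follows that
\begin{equation}\label{triangular}
J_a(\theta')\in J_a(\theta)+\sum_{b:\;h_b>h_a}\Lambda\,J_b(\theta).
\end{equation}

\paragraph{Positive kinematics.}
Suppose that the $N$ independent invariants are positive. Then $h$ is strictly convex on each chamber and tends to $+\infty$ at its boundary. There is one saddle in each chamber, and these are all the saddles \cite{Varchenko95,CMZ}. For a metric invariant under complex conjugation, the gradient of $h$ is tangent to the chambers. Thus
\begin{equation}\label{seed}
J_\tau(0)=C_\tau,\qquad \mat P=1 .
\end{equation}
This will be our initial condition.

\section{Stokes data from the KLT kernel}\label{sec:stokes}

Fix an admissible $s$ and a non-Stokes angle $\theta$, and let
\begin{equation}
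\mat G_{ab}=\langle J_a(\theta),J_b(\theta)\rangle .
\end{equation}
By \eqref{dual} we have $J(\theta)=\mat G\,J(\theta+\pi)$, where $J$ is the column of thimbles. So $\mat G$ is the total Stokes matrix of a half-turn of $\ap$. For positive kinematics and $\theta=0$ it equals $\mat m$.

\subsection{Positivity of the intersection matrix}\label{sec:positivity}

To a monomial $q^\gamma$ in the entry $(a,b)$ of a matrix we assign an action and a weight,
\begin{equation}\label{weight}
\zeta_{ab}^\gamma=S_b-S_a-2\pi i\,\gamma\cdot s,\qquad
\wt(\zeta)=-\Im(e^{i\theta}\zeta).
\end{equation}
Both add under matrix multiplication, and the weight increases with $\gamma\cdot s$. Let $\hat\Lambda$ be the ring of integer series $\sum n_\gamma q^\gamma$ that have only finitely many terms with $\gamma\cdot s\leq T$, for each $T$. It is an integral domain, as one sees from the lowest-order parts. We call a matrix over $\hat\Lambda$ \emph{positive} if it equals the identity plus terms of strictly positive weight. Products of positive matrices are positive. So are inverses, by the geometric series.

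We now show that \emph{$\mat G$ is positive}. The idea is to regularize one thimble by letting it wind indefinitely, as in Witten's $i\epsilon$ prescription \cite{Witten}.

Choose $\theta'>\theta$ so close to $\theta$ that $J_a(\theta')$ has the same class as $J_a(\theta)$. Cut $J_a(\theta')$ at $h=R$. Its boundary is a sphere in a level set of $S$. Move this sphere for all times $t\geq0$ by the flow with $\dd S/\dd t=-i$. This is possible because the flow preserves $h=R$, where there are no saddles. The truncated thimble and the cylinder swept out form a cycle $A_a\subset\{h\leq R\}$, whose part with $\Im S\geq-T$ is compact for every $T$.

An element $B\in M(s)$ is represented by a compact chain whose boundary avoids all translates of $A_a$. Therefore $\sum_\gamma(A_a\cdot\gamma B)q^\gamma$ is a well-defined element of $\hat\Lambda$, antilinear in $B$. If $B$ is a compact cycle, the gradient flow pushes it into $\{h<R\}$, where $A_a$ coincides with the thimble. The sum then equals $\langle J_a,B\rangle$. By (ii) the same holds for all $B$, and in particular
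\begin{equation}\label{count}
\mat G_{ab}=\sum_\gamma\big(A_a\cdot\gamma J_b(\theta)\big)\,q^\gamma .
\end{equation}

On $\gamma J_b(\theta)$ the function $\wt(S-S_a)$ has the constant value $\wt(\zeta_{ab}^\gamma)$. On $A_a$ it is strictly positive away from the saddle, since
\begin{equation}
\wt(e^{-i\theta'})=\sin(\theta'-\theta)>0,\qquad \wt(-i)=\cos\theta>0 .
\end{equation}
A term of \eqref{count} with non-positive weight can thus only come from the $a$-th saddle. That point lies on $\gamma J_b(\theta)$ only for $b=a$ and $\gamma=0$. There the planes $e^{-i\theta'/2}\mathbb R^d$ and $e^{-i\theta/2}\mathbb R^d$ meet with sign $+1$. This proves positivity.

\subsection{Recovering thimbles by reduction}\label{sec:reduction}

Suppose that we know cycles $B_1,\dots,B_r$ and their intersection matrix. Suppose also that
\begin{equation}\label{BUJ}
B=\mat U\,J(\theta)
\end{equation}
for an unknown lower unitriangular matrix $\mat U$ over $\Lambda$. We show that positivity determines $\mat U$.

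Apply Gaussian elimination to $\mat G$. The first pivot is $1$ plus terms of positive weight, so it is invertible in $\hat\Lambda$. The remaining block $\mat G_{ab}-\mat G_{a1}\mat G_{11}^{-1}\mat G_{1b}$ is again positive. By induction $\mat G$ is a product of a lower unitriangular, a diagonal and an upper unitriangular matrix, all three positive. This decomposition is unique and $\mat G^\dagger=(-1)^d\mat G$, so it has the form
\begin{equation}\label{Gauss}
\mat G=\mat L\,\mat D\,\mat L^\dagger,\qquad \mat L,\ \mat D,\ \mat L^\dagger\ \text{positive}.
\end{equation}

Consider rational functions $F$ such that $F$ and $\bar F$ both have expansions in $\hat\Lambda$. Let $F^+$ be the expansion of $F$, and let $F^-$ be the bar of the expansion of $\bar F$. These are the expansions at $\ap\to+i\infty$ and $\ap\to-i\infty$. With the weights of the entry $(a,b)$, define the Laurent polynomial
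\begin{equation}\label{bracket}
[F]_{ab}=(\text{terms of $F^+$ of weight}\leq0)+(\text{terms of $F^-$ of weight}>0).
\end{equation}
For $F\in\Lambda$ the two expansions agree, so $[F]_{ab}=F$. Now let $a>b$. All terms of $\mat L_{ab}^+$ have positive weight. All terms of $\mat L_{ab}^-$ have negative weight, because $\mat L^\dagger$ is positive and $\zeta_{ba}^{-\gamma}=-\zeta_{ab}^\gamma$. Hence $[\mat L_{ab}]_{ab}=0$.

The intersection matrix of $B$ is $\mat U\mat G\mat U^\dagger$, so its lower Gauss factor is the known matrix $\mat L^B=\mat U\mat L$. Applying \eqref{bracket} to this equation gives the \emph{reduction formula}
\begin{equation}\label{reduction}
\boxed{\;F_{ab}=\mat L^B_{ab}-\sum_{b<c<a}\mat U_{ac}\mat L_{cb},\qquad
\mat U_{ab}=[F_{ab}]_{ab},\qquad \mat L_{ab}=F_{ab}-\mat U_{ab}.\;}
\end{equation}
It determines $\mat U$ by induction on $a-b$, and only finitely many terms of each expansion are needed.

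\subsection{Stokes constants}\label{sec:constants}

Label the saddles by decreasing height. We assume $h_1>\dots>h_r$. If some heights coincide, the derivation of \eqref{StokesL} applies to the Gauss decomposition in blocks of equal height, and $\mat D$ is then block diagonal.

Let $\dots<\theta_0<\theta<\theta_1<\theta_2<\dots$ be the Stokes angles, and define the Stokes matrices by $J(\theta_k^-)=\Sigma_kJ(\theta_k^+)$. By \eqref{triangular} they are lower unitriangular over $\Lambda$. Thus $\mat D$ does not depend on the angle, and
\begin{equation}\label{Lstep}
\mat L(\theta_k^-)=\Sigma_k\,\mat L(\theta_k^+).
\end{equation}
Below the diagonal $\Re\zeta=h_b-h_a>0$, and positive weight at the angle $\theta'$ means $-\arg\zeta>\theta'$. As $\theta'\to\pi/2$ this forces $\gamma\cdot s\to\infty$, so $\mat L(\theta')\to1$ in $\hat\Lambda$. Iterating \eqref{Lstep}, we find
\begin{equation}\label{StokesL}
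\mat L(\theta)=\Sigma_1\Sigma_2\Sigma_3\cdots .
\end{equation}
The two expansions of $\Sigma_k=\mat L(\theta_k^-)\mat L(\theta_k^+)^{-1}$ contain only terms with $-\arg\zeta\geq\theta_k$ and $-\arg\zeta\leq\theta_k$, respectively. They coincide, so every term of $\Sigma_k-1$ has $\arg\zeta=-\theta_k$. The factorization \eqref{StokesL} is therefore unique. The terms of $\mat L-1$ with the smallest $-\arg\zeta$ form $\Sigma_1-1$, and one repeats this with $\Sigma_1^{-1}\mat L$. The integer coefficients so obtained are the Stokes constants.

In the opposite expansion the same argument gives $\mat L(\theta)=\Sigma_0^{-1}\Sigma_{-1}^{-1}\cdots$. By \eqref{dual} the Stokes matrix at $\theta_k+\pi$ is $(\Sigma_k^\dagger)^{-1}$. Hence $\mat L^\dagger$ is the ordered product of the Stokes matrices between $\pi/2$ and $\theta+\pi$. The remaining factor in \eqref{Gauss} relates the limits of the thimbles from the two sides of the imaginary axis,
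\begin{equation}\label{StokesD}
J_a\big(\tfrac\pi2-0\big)=\frac{\Delta_a}{\Delta_{a-1}}\,J_a\big(\tfrac\pi2+0\big).
\end{equation}
Here $\Delta_a$ is the $a$-th leading principal minor of $\mat G$, $\Delta_0=1$, and the limits are taken over $\hat\Lambda$.

\paragraph{Multiplicity $n=4$.}
For positive kinematics we have
\begin{equation}
\mat G=\mat D=1+f_{12}+f_{23}=\frac{1-q_{12}q_{23}}{(1-q_{12})(1-q_{23})}.
\end{equation}
This is the product of the Stokes factors of the three Gamma functions in the Euler Beta function, in agreement with \cite{KS}.

\paragraph{Multiplicity $n=5$.}
Take positive kinematics in which the saddle in $C_{23}$ is the higher one, and label it by $1$. Then
\begin{equation}
\begin{aligned}
\mat m_{11}&=(1+f_{23})(1+f_{15}+f_{45})+f_{12}(1+f_{45})+f_{34}(1+f_{15})+f_{12}f_{34},\\
\mat m_{21}&=-q_{23}^{1/2}(1+f_{23})(1+f_{15}+f_{45}).
\end{aligned}
\end{equation}
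For $r=2$ the off-diagonal entries in \eqref{StokesL} simply add. The Stokes constants for $0<\theta<\pi/2$ are therefore the coefficients of one rational function,
\begin{equation}\label{L5}
\mat L_{21}=\frac{\mat m_{21}}{\mat m_{11}}=-q_{23}^{1/2}\,\big(1-q_{12}-q_{34}+\dots\big),
\end{equation}
where the dots are at least quadratic in the five planar $q_I$. The first of these singularities of the dominant series lies at $\zeta=h_1-h_2-i\pi s_{23}$ and has Stokes constant $-1$.

\paragraph{Multiplicity $n\geq5$.}
For positive kinematics with distinct heights, every thimble jumps infinitely often as $\theta$ runs from $0$ to $\pi$. Suppose that $J_a$ did not. Then the two infinite products above show that row $a$ of $\mat L^{-1}$ and column $a$ of $\mat L$ have entries in $\Lambda$. The bracket \eqref{bracket} annihilates the off-diagonal entries of both matrices, so these entries vanish. By \eqref{Gauss} we would get $\mat m_{ab}=0$ for all $b\neq a$. But $C_a$ shares a facet $\mathcal D_I$ with another chamber $C_b$, and for this pair $\mat m_{ab}$ has lowest term $-q_I^{1/2}$.

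The argument is unchanged if monomials with equal $\gamma\cdot s$ are identified. The terms of a jump then have distinct exponents. For a Parke--Taylor form they cannot cancel, because all $c_{b,0}\neq0$. So \emph{each saddle series has Borel singularities on infinitely many rays}. It is therefore not a convergent series times finitely many Stirling series and their inverses. The Bernoulli series in the diagonal normal form of \cite{KS} thus accounts for only part of the divergence of the amplitude.

\section{The connection problem for general kinematics}\label{sec:connection}

We now transport \eqref{seed} to an arbitrary admissible $s$ along a straight segment that starts at a generic point of the positive cone. Such a segment crosses the hyperplanes $s_I=0$ one at a time and at generic points. Away from them it contains finitely many points with degenerate saddles, since degeneracy is an algebraic condition that fails at the endpoints.

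\subsection{Transport within a regular sector}\label{sec:transport}

Consider a closed interval of admissible kinematics on which the saddles can be labelled so that $h_1\geq\dots\geq h_r$ throughout. Near each point we can choose a non-Stokes angle, and at that angle the thimbles are locally constant by (i). A change of angle acts by a lower unitriangular matrix over $\Lambda$, by \eqref{triangular}. Finitely many such neighbourhoods cover the interval. Hence the thimbles $B$ at its beginning and $J$ at its end are related as in \eqref{BUJ}. One application of \eqref{reduction}, with the weights at the end, gives $\mat U$, however many Stokes walls were crossed on the way.

The heights are real-analytic along a closed segment of admissible kinematics. Such a segment therefore splits into finitely many intervals of this kind.

A regular point $s^0$ with degenerate saddles is avoided by a detour. Let $\chi$ be a compactly supported function on $X$ that equals $1$ near the saddles of $s^0$. For $s$ near $s^0$ and small $\varepsilon\in\mathbb C^d$, consider
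\begin{equation}\label{detour}
S_\varepsilon=S+\chi\,\varepsilon\cdot z .
\end{equation}
Its critical points lie where $\chi=1$, so it is holomorphic near them. Elsewhere it is a submersion, and its real part is single-valued. These are the only properties used for (i), (ii), \S\ref{sec:positivity} and \S\ref{sec:reduction}; see Appendix~\ref{app:flow}. We switch on $\varepsilon$ linearly just before $s^0$, pass $s^0$, and switch it off again. For each $s$, degeneracy is a condition of real codimension two on $\varepsilon$. So for generic $\varepsilon$ all saddles stay non-degenerate on these three segments, and the preceding argument applies to them.

\subsection{Crossing a factorization channel}

As $\sigma=s_I\to0$, exactly
\begin{equation}
r_I=(|I|-2)!\,(n-|I|-2)!
\end{equation}
saddles approach $\mathcal D_I$, and the others stay in $X$. We continue the saddles, with their lifts and orientations, from $\sigma>0$ to $\sigma<0$ through the upper half $\sigma$-plane. In Appendix~\ref{app:wall} we show that, for all but countably many $\theta$ and for sufficiently small $|\sigma|$,
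\begin{equation}\label{wall}
J_a\big|_{\sigma<0}=
\begin{cases}
(1-q_I)\,J_a\big|_{\sigma>0}&\text{if the saddle approaches }\mathcal D_I,\\[2pt]
J_a\big|_{\sigma>0}&\text{otherwise.}
\end{cases}
\end{equation}
The thimbles do not mix at the wall.

Whether a value $\sigma_0$ is small enough can also be decided without the flow. Suppose the order of the heights is fixed between $\sigma_0$ and $0$, and that the matrix $\mat G$ found at $\sigma_0$ stays positive there. Then \eqref{reduction} returns $\mat U=1$, so the basis no longer changes. This test consists of finitely many inequalities. Indeed, each entry of $\mat G-1$ is a Laurent polynomial divided by factors $1-q_{I'}^{\,\operatorname{sgn}s_{I'}}$, and its lowest weight is that of the numerator. By Appendix~\ref{app:wall} the test succeeds for small $\sigma_0$.

\subsection{The connection matrix}

Start from $\mat P=1$ and $\mat G=\mat m$ in the positive cone. Follow the path, and at each step write the old thimbles as $\mat T$ times the new ones. There are three kinds of step:
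\begin{enumerate}
\item where the order of the heights changes, $\mat T$ is the permutation that restores decreasing order;
\item at the end of an interval of fixed order, $\mat T$ is the matrix $\mat U$ of \eqref{reduction};
\item where $s_I$ turns negative, $\mat T$ is diagonal, with entries $(1-q_I)^{-1}$ for the $r_I$ escaping saddles and $1$ for the others; where $s_I$ turns positive, it is the inverse of this matrix.
\end{enumerate}
After each step, replace $\mat G$ by $\mat T^{-1}\mat G\,(\mat T^\dagger)^{-1}$. The number $k$ of steps is finite by \S\ref{sec:transport} and the last paragraph of Appendix~\ref{app:wall}. Together with (iii), this proves that for every $n$, every admissible $s$ and every non-Stokes angle $\theta$,
\begin{equation}\label{product}
\boxed{\;Z_\tau(\ap)=\sum_{a=1}^r\mat P_{\tau a}\,\Phi_a^\theta(\ap),\qquad \mat P=\mat T_1\mat T_2\cdots\mat T_k .\;}
\end{equation}
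This is an identity of meromorphic functions for large $\Re(e^{-i\theta}\ap)$, and in particular for large real $\ap$. The entries of $\mat P$ are Laurent polynomials with integer coefficients, divided by factors $1-q_I$. The final matrix $\mat G$ gives all Stokes constants at $s$ through \S\ref{sec:constants}.

A bounded shift of the exponents $\ap s_{ij}$ multiplies $\omega$ by a factor of moderate growth and leaves the cycles unchanged. The thimble integrals are therefore solutions of the difference system of \cite{KS} with prescribed asymptotics in the direction $s$. The periodic matrix that takes the solutions for $s$ to those for $s'$ is $\mat P(s')^{-1}\mat P(s)$.

\section{High-energy amplitudes in physical kinematics}\label{sec:physical}

\subsection{Transverse scattering at any multiplicity}

Let particles $1$ and $n-1$ be incoming, so that $s_{ij}<0$ for all pairs of outgoing particles. In the coordinates $w_i=\ln\frac{z_i}{1-z_i}$, with $2\leq i,j\leq n-2$, momentum conservation gives
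\begin{equation}\label{Sw}
S=-\frac12\sum_i(s_{1i}-s_{i,n-1})\,w_i-\sum_is_{in}\ln\Big(2\cosh\frac{w_i}2\Big)-\sum_{i<j}s_{ij}\ln\Big(\pm2\sinh\frac{w_j-w_i}2\Big).
\end{equation}
We call the kinematics \emph{transverse} if $s_{1i}=s_{i,n-1}$ for all $i$. In the centre-of-mass frame all outgoing momenta are then orthogonal to the beam. Such kinematics is regular. A channel of outgoing particles is negative, and for a non-empty proper subset $O$ of them $s_{1O}=-\frac12\sum s_{ij}>0$, where the sum runs over $i\in O$ and outgoing $j\notin O$.

For an ordering $\rho$, consider the simplex
\begin{equation}
\Theta_\rho=\{-\pi<\phi_{\rho(2)}<\dots<\phi_{\rho(n-2)}<\pi\}.
\end{equation}
The tube $\mathbb R^d+i\Theta_\rho$ lies in $X$. On it we take the principal branch of $\ln\cosh$. If $i$ precedes $j$ in $\rho$, we use the factor $\sinh\frac12(w_j-w_i)$ with argument in $(0,\pi)$.

For transverse kinematics, $h$ is invariant under $w\mapsto-\bar w$. This involution is $z\mapsto1-\bar z$ and extends to $\overline X$, so we may choose an invariant metric. On the component $i\Theta_\rho$ of its fixed locus,
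\begin{equation}
h=\sum_i|s_{in}|\ln\Big(2\cos\frac{\phi_i}2\Big)+\sum_{i<j}|s_{ij}|\ln\Big|2\sin\frac{\phi_j-\phi_i}2\Big| .
\end{equation}
This function is strictly concave and tends to $-\infty$ at the boundary. Its maximum is a non-degenerate saddle of $S$, and we obtain all $r$ saddles in this way. The gradient of $h$ is tangent to the fixed locus. Hence $\theta=0$ is not a Stokes angle, and the dual thimbles are $J_\rho(\pi)=i\Theta_\rho$.

Now fix $\phi\in\Theta_\rho$ and let $E_\rho=\mathbb R^d+i\phi$. Contours of this type are familiar from Euler--Mellin integrals \cite{BFP}. On $E_\rho$ the hyperbolic sines are bounded away from zero, so $h\to+\infty$ at infinity and $E_\rho$ defines an element of $M(s)$. It meets $i\Theta_\rho$ once, transversally, and misses all other dual thimbles. By \eqref{dual}, $E_\rho=J_\rho(0)$ when both are oriented by $\dd^d\Re w$.

Finally, rescale $\phi$ to zero. The contour falls onto the real chambers. The argument of a hyperbolic sine tends to $0$ if the chamber orders its two labels as $\rho$ does, and to $\pi$ otherwise. Thus $J_\rho=\sum_\tau\mat V_{\rho\tau}C_\tau$, and
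\begin{equation}\label{physical}
\boxed{\;Z_\tau(\ap)=\sum_\rho(\mat V^{-1})_{\tau\rho}\,\Phi_\rho(\ap),\qquad
\mat V_{\rho\tau}=\prod_{\substack{\{i,j\}\text{ ordered}\\ \text{differently by }\rho,\tau}}e^{i\pi\ap s_{ij}},\;}
\end{equation}
with $\Phi_\rho=\Phi_\rho^0$. By (i), this holds on an open neighbourhood of the whole transverse locus. The matrix $\mat V$ is the Varchenko matrix of the braid arrangement \cite{Varchenko93,Zagier}. The Stokes constants in this region follow from $\mat G=\mat V\mat m\mat V^\dagger$, and all other colour orderings follow from the monodromy relations.

\subsection{Saddle multiplicities}

The inverse of $\mat V$ has been studied in \cite{Zagier,MS}. We derive a recursion suited to our purpose. Let $x_I=q_I^{1/2}$ and write $C_\tau$ as the word $\tau$. For words $u,v$ in distinct letters, let $u*v$ be the sum of their shuffles, with a factor $x_{ij}$ whenever $j\in v$ is placed before $i\in u$. This product is associative, and $J_\rho=\rho(2)*\dots*\rho(n-2)$. Denoting the reversed word by $\tilde u$, we have
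\begin{equation}\label{telescope}
\sum_{\tau=uv}(-1)^{|u|}x_u\;\tilde u*v=0,
\end{equation}
where $u$ or $v$ may be empty and $x_u=1$ for $|u|\leq1$. Indeed, the shuffles in $\tilde u*v$ that begin with the first letter of $v$ cancel those in the next term that begin with the same letter.

Let $p(\tau)=\sum_\rho(\mat V^{-1})_{\tau\rho}\,\rho$, for words in any subset of the letters. The map $p$ turns $*$ into concatenation, and $p(i)=i$. Solving \eqref{telescope} for $\tau$ and $\tilde\tau$ together gives
\begin{equation}\label{recursion}
p(\tau)=\frac{Q(\tau)-(-1)^{|\tau|}x_\tau\,Q(\tilde\tau)}{1-q_\tau},\qquad
Q(\tau)=-\sum_{\substack{\tau=uv\\ u,v\neq\emptyset}}(-1)^{|u|}x_u\,p(\tilde u)\,p(v).
\end{equation}
By induction, $\rho$ can occur in $p(\tau)$ only if it arises from $\tau$ by repeatedly cutting a word in two and possibly exchanging the parts. These are the separable permutations, which are counted by the large Schr\"oder numbers. So at most $1,2,6,22,90$ saddles contribute to $Z_\tau$ for $n=4,5,6,7,8$, out of $1,2,6,24,120$.

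\paragraph{Multiplicity $n=5$.}
Here \eqref{physical} reads
\begin{equation}\label{five}
Z_{23}=\frac{\Phi_{23}-x_{23}\Phi_{32}}{1-q_{23}}=\frac{\Im\Phi_{32}}{\sin(\pi\ap s_{23})},
\end{equation}
where the second form is for real $\ap$ and real $\omega$. This formula holds for all non-planar physical $2\to3$ kinematics. Up to a reflection, such a configuration is given by a non-degenerate triangle of transverse momenta and three rapidities, so the region is connected and contains the transverse locus. The two saddles are the celestial coordinates of the momenta and their complex conjugates \cite{Fairlie}. They are distinct and stay in the two tubes, because the three azimuths are distinct. They have the same height,
\begin{equation}
h=-\frac12\sum_{1\leq i<j\leq5}s_{ij}\ln|s_{ij}| .
\end{equation}
No gradient line can join them, so by (i) the thimbles are constant throughout the region.

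As a check on \S\ref{sec:connection}, note that the physical sector is reached from the positive cone by crossing $s_{23}=0$. Suppose the escaping saddle lies in $C_{23}$. At fixed small $\theta>0$ and $s_{23}\to0^+$, only the first term of \eqref{L5} has non-positive weight. The reduction formula gives the thimbles $C_{23}$ and $C_{32}+x_{23}C_{23}=E_{32}$. By \eqref{wall} the first becomes $(1-q_{23})C_{23}=E_{23}-x_{23}E_{32}$. These two cycles span the same $\Lambda$-module as $E_{23}$ and $E_{32}$, as \S\ref{sec:transport} requires.

\paragraph{Multiplicity $n=6$.}
Near the transverse locus, \eqref{recursion} gives
\begin{equation}
\begin{aligned}
(1-q_{234})\,Z_{234}={}&\frac{\Phi_{234}-x_{34}\Phi_{243}-x_{234}\,x_{34}\,(\Phi_{342}-x_{34}\Phi_{432})}{1-q_{34}}\\
&+\frac{x_{234}\,(\Phi_{432}-x_{23}\Phi_{423})-x_{23}\,(\Phi_{324}-x_{23}\Phi_{234})}{1-q_{23}} .
\end{aligned}
\end{equation}
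The three denominators correspond to the three timelike planar channels of this ordering.

\section{Concluding remarks}\label{sec:conclusion}

We have shown that the inverse KLT kernel and the values of the action at the saddles determine the complete high-energy transseries of the disk integrals, at any multiplicity. The Stokes constants come from a Gauss decomposition of the intersection matrix (\S\ref{sec:stokes}), and the connection matrix from a finite sequence of such decompositions (\S\ref{sec:connection}). Near transverse physical kinematics the connection matrix is the inverse Varchenko matrix (\S\ref{sec:physical}).

For general kinematics our solution is a finite procedure, and it requires following the solutions of the scattering equations along a path. For $n\geq6$ we have not determined how far the closed form \eqref{physical} extends into the physical region. By \S\ref{sec:transport} it persists along any admissible path on which $\mat V\mat m\mat V^\dagger$ stays positive. We have also not constructed expansions that are uniform near degenerate saddles or near $s_I=0$.

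Our derivation relies on a single-valued height function and on a finite number of saddles up to monodromy. At one loop there are infinite families of complex saddles, whose multiplicities were studied in \cite{BEM}. It would be interesting to know whether they obey a positivity condition like that of \S\ref{sec:positivity}.

\appendix

\section{Estimates for the gradient flow}\label{app:flow}

In this appendix we derive properties (i)--(iii) of \S\ref{sec:thimbles}. Choose a Hermitian metric on the logarithmic tangent bundle of $\overline X$. If $x_I$ are local equations of the boundary divisors, this metric is comparable to the flat one in the coordinates $\ln x_I$ and the remaining local coordinates. It is therefore complete on $X$. The logarithmic form $\dd S$ has residue $-s_I$ on $\mathcal D_I$, so for regular $s$ it has no zeros on the boundary. Its zero set is then a compact subvariety of the affine variety $X$, hence finite, and the number of zeros is the Euler characteristic $r$ up to sign.

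For $c\in\mathbb C$, let $v_c$ be the real vector field of least norm with $\dd S(v_c)=c$. For $c=e^{-i\theta}$ it is a positive multiple of the gradient of $\Re(e^{i\theta}S)$. Outside small balls around the saddles, $v_c$ and its derivatives are bounded in logarithmic coordinates. A flow line therefore exists for all times unless it converges to a saddle. The definition of $v_c$ and these bounds apply equally to the action \eqref{detour}.

\paragraph{Property (i).}
Along $v_{e^{-i\theta}}$ the height grows at the rate $\cos\theta$. A line joining two saddles thus has duration at most $\max|h_a-h_b|/\cos\theta$. Represent the classes of $\dd\ln z_{ij}$ by bounded closed forms that vanish on the balls. Their integrals along such a line are bounded, locally uniformly in $\theta$. Hence only finitely many actions $\zeta_{ab}^\gamma$ occur, and each of them fixes $\theta$. So Stokes angles are isolated.

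At any other angle, all lines leaving a saddle exist for all times. The part of a thimble with $h\leq R$ is then a compact disc, and for large $R$ the rest lies in $\mathcal N$. This disc depends continuously on $s$, $\theta$ and the metric, so its class is locally constant. To compare two metrics, change $\theta$ slightly so that no action lies on $e^{-i\theta}\mathbb R_{>0}$, and interpolate between them. Dual thimbles are treated in the same way.

\paragraph{Property (ii).}
The function $-h$ has $r$ non-degenerate critical points, all of index $d$. Its gradient is bounded away from zero outside the balls, and the metric is complete. By Morse theory \cite{Palais}, $X$ is obtained from $\{h>R\}$, up to homotopy, by attaching $r$ cells of dimension $d$. So $M(s)$ is free of rank $r$. Over the fraction field, the composite
\begin{equation}
H_d(\tilde X)\to M(s)\to H_d(\tilde X,\mathcal N)
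\end{equation}
is an isomorphism and all three spaces have dimension $r$. Thus $M(s)$ embeds in $\mathcal H$. For $B\in M(s)$, regularization gives a product $\lambda$ of factors $1-q_I$ such that $\lambda B$ equals a compact cycle in $\mathcal H$. By injectivity this equality holds in $M(s)$.

\paragraph{Property (iii).}
Slicing the thimble by the spheres $\delta_a(\zeta)$ on which $S=S_a+\zeta$ gives
\begin{equation}
\Phi_a^\theta=e^{-\ap S_a}\int_0^{e^{-i\theta}\infty}\dd\zeta\;e^{-\ap\zeta}\,\hat\varphi_a(\zeta),\qquad
\hat\varphi_a(\zeta)=\int_{\delta_a(\zeta)}\frac{\omega}{\dd S}.
\end{equation}
By the Morse lemma, $\hat\varphi_a=\sum_kc_{a,k}\,\zeta^{d/2+k-1}/\Gamma(d/2+k)$ converges near $\zeta=0$, and the integral continues it holomorphically along the ray \cite{AGV}. For large $|\zeta|$, the bounds on $v_c$ show that the volume of $\delta_a(\zeta)$ grows at most exponentially and that $|\ln x_I|$ grows at most linearly on it. Since $\omega$ has poles of finite order, $|\hat\varphi_a(\zeta)|\leq Ce^{C|\zeta|}$, locally uniformly in the angle. This proves Borel summability.

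The same estimate applies to the forward flow of any compact chain in $\{h>R\}$. By Stokes' theorem, integration over a relative cycle extended by the flow of its boundary is then a $\Lambda$-linear functional on $M(s)$. On compact cycles it is the ordinary period. By (ii) it equals the regularized period on all of $M(s)$.

\section{Thimbles near a factorization channel}\label{app:wall}

In this appendix we derive \eqref{wall}. Let $s^0$ be a generic point of the hyperplane $\sigma=s_I=0$. Its action $S^0$ extends holomorphically to the open stratum $\mathcal D_I^\circ\simeq\mathcal M_{0,|I|+1}\times\mathcal M_{0,n-|I|+1}$. There it is a sum of two lower-point actions with regular kinematics. The zeros of $\dd S^0$ as a logarithmic form are the saddles in $X$ and the $r_I$ critical points of this restriction. We call the latter boundary saddles.

\paragraph{Normal form.}
Cross-ratios embed $\overline X$ in a product of projective lines. For any four punctures, one of their cross-ratios is finite and non-zero on $X\cup\mathcal D_I^\circ$. Hence the forms $\dd S$ with $s_I=0$ span the cotangent space of $X\cup\mathcal D_I^\circ$ at every point. By Sard's theorem, for generic $s^0$ both kinds of saddle are non-degenerate. Moreover, $\mathcal D_I^\circ$ has dimension $d-1$, so a generic form of this family has no zero on it. The transverse derivative of $S^0$ is thus non-zero at each boundary saddle. These conditions are algebraic, so they also hold for generic real $s^0$.

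Near a boundary saddle, the Morse lemma with parameters gives $S=-\sigma\ln x+g(x;s)+\sum_{j<d}y_j^2$, with $x$ transverse to $\mathcal D_I$ and $\partial_xg\neq0$. In the coordinate $u=g(x;s)-g(0;s)$, the transverse part is, up to a constant, the member $t=1$ of the family
\begin{equation}
F_t(u)=u-\sigma\ln u+t\sigma\kappa(u),
\end{equation}
with $\kappa$ holomorphic. The function $uF_t'$ has a simple zero $u_t$ near the origin. The vector field $-\sigma\,(\kappa(u)-\kappa(u_t))/F_t'(u)\,\partial_u$ is therefore holomorphic in $(u,s)$ and vanishes at $u=0$. Its flow turns $F_1$ into $F_0$ plus a constant. We arrive at
\begin{equation}\label{normal}
S=c(s)+u-\sigma\ln u+\sum_{j<d}y_j^2,
\end{equation}
with coordinates and $c$ holomorphic in $s$. In this chart we use the metric $|\dd u/u|^2+|\dd y|^2$.

\paragraph{The flow at the wall.}
Choose $\theta$ so that no difference of critical values of $S^0$, on any sheets and including the boundary saddles, lies on $e^{-i\theta}\mathbb R_{>0}$. This excludes countably many angles. Away from the zeros of $\dd S$, the field $v_{e^{-i\theta}}$ extends smoothly to $\overline X$. It is tangent to all boundary strata and depends continuously on $s$ near $s^0$. A flow line of $S^0$ whose values lie on an open ray $S^0_a+e^{-i\theta}\mathbb R_{>0}$ cannot converge to a zero, by the choice of $\theta$. A compact family of such lines thus exists for any finite time, and so do the nearby lines for nearby $s$.

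For a saddle that stays in $X$, it follows that the truncated thimble varies continuously through $\sigma=0$. Its boundary lies in $\mathcal N$, so its class is constant. This is the second case of \eqref{wall}.

\paragraph{Escaping saddles.}
In the chart \eqref{normal} the saddle is at $u=\sigma$, $y=0$. Its thimble is $\Gamma_\sigma\times e^{-i\theta/2}\mathbb R^{d-1}$, where $\Gamma_\sigma$ is the steepest-descent path of Euler's integral for the Gamma function. This path scales with $|\sigma|$. For $\sigma>0$ it runs from $0$ to infinity in the direction $\arg u=-\theta$. For $\sigma=e^{i\pi}|\sigma|$ it is Hankel's loop, which comes in along $\arg u=2\pi-\theta$ and leaves along $\arg u=-\theta$. This orientation is the continued one, because Stirling's series represents $(1-e^{2\pi i\ap\sigma})\Gamma(\ap\sigma)$ for $0<\arg(\ap\sigma)<2\pi$. As $\sigma\to0$, the path collapses onto the ray $e^{-i\theta}\mathbb R_+$. Away from $u=0$ it covers this ray with coefficient $1$ for $\sigma>0$, and with coefficient $1-q_I$ for $\sigma<0$.

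Cut the thimble at $\Re e^{i\theta}(u+\sum y_j^2)=\delta$, with $\delta$ small and fixed. For small $|\sigma|$ the flow crosses this cut outwards, and the rest of the thimble is the forward flow of the cut. As $\sigma\to0$ the cut converges in $\overline X$ to a closed hemisphere with rim on $\mathcal D_I$, on which $S^0=c(s^0)+e^{-i\theta}\delta$. By the preceding paragraph, the forward flows converge as well, over a fixed time that suffices to reach $h>R$. Lines that start near the rim stay in $\mathcal N$ during this time, because the flow preserves $\mathcal D_I$.

Let $Y\in H_d(\tilde X,\mathcal N)$ be the class of the limiting half-ball, with $\arg u=-\theta$, together with the forward flow of the hemisphere. Modulo $\mathcal N$, the thimble is uniformly close to $Y$ for small $\sigma>0$, and to $Y-q_IY$ for small $\sigma<0$. It therefore has these classes, which is the first case of \eqref{wall}.

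\paragraph{Finiteness.}
By \eqref{normal} an escaping saddle has height $\Re c(s)+\sigma-\sigma\ln|\sigma|$, while the other heights are analytic. Along the path, a difference of heights thus has the form $a(\sigma)+k\sigma\ln|\sigma|$, with $a$ analytic and $k\in\{0,\pm1\}$. Unless it vanishes identically, such a function has no zeros for small $\sigma\neq0$. Changes in the order of the heights therefore do not accumulate at the wall.

\begin{thebibliography}{99}
\bibitem{GM} D.~J.~Gross and P.~F.~Mende, \emph{The high-energy behavior of string scattering amplitudes}, Phys.\ Lett.\ B {\bf 197} (1987) 129.
\bibitem{MizeraThesis} S.~Mizera, \emph{Aspects of scattering amplitudes and moduli space localization}, arXiv:1906.02099.
\bibitem{MP} S.~Mizera and A.~Pokraka, \emph{From infinity to four dimensions: higher residue pairings and Feynman integrals}, arXiv:1910.11852.
\bibitem{Yoda} T.~Yoda, \emph{Complex saddles and time-delay of Veneziano amplitude}, arXiv:2402.06153.
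\bibitem{KS} X.~Kervyn and S.~Stieberger, \emph{Resurgence of high-energy string amplitudes}, arXiv:2604.07444.
\bibitem{Aomoto75} K.~Aomoto, \emph{Les \'equations aux diff\'erences lin\'eaires et les int\'egrales des fonctions multiformes}, J.\ Fac.\ Sci.\ Univ.\ Tokyo {\bf 22} (1975) 271.
\bibitem{AK} K.~Aomoto and M.~Kita, \emph{Theory of Hypergeometric Functions}, Springer (2011).
\bibitem{Varchenko95} A.~Varchenko, \emph{Critical points of the product of powers of linear functions and families of bases of singular vectors}, Compositio Math.\ {\bf 97} (1995) 385.
\bibitem{CMZ} F.~Cachazo, S.~Mizera and G.~Zhang, \emph{Scattering equations: real solutions and particles on a line}, arXiv:1609.00008.
\bibitem{Aomoto87} K.~Aomoto, \emph{Special value of the hypergeometric function ${}_3F_2$ and connection formulae among asymptotic expansions}, J.\ Indian Math.\ Soc.\ {\bf 51} (1987) 161.
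\bibitem{EM} L.~Eberhardt and S.~Mizera, \emph{Lorentzian contours for tree-level string amplitudes}, arXiv:2403.07051.
\bibitem{MizeraKLT} S.~Mizera, \emph{Combinatorics and topology of Kawai--Lewellen--Tye relations}, arXiv:1706.08527.
\bibitem{KY} M.~Kita and M.~Yoshida, \emph{Intersection theory for twisted cycles}, Math.\ Nachr.\ {\bf 166} (1994) 287.
\bibitem{AGV} V.~I.~Arnold, S.~M.~Gusein-Zade and A.~N.~Varchenko, \emph{Singularities of Differentiable Maps, Vol.~II}, Birkh\"auser (1988).
\bibitem{CV} S.~Cecotti and C.~Vafa, \emph{On classification of $N=2$ supersymmetric theories}, Commun.\ Math.\ Phys.\ {\bf 158} (1993) 569.
\bibitem{KoSo} M.~Kontsevich and Y.~Soibelman, \emph{Holomorphic Floer theory I: exponential integrals in finite and infinite dimensions}, arXiv:2402.07343.
\bibitem{Shamoto} Y.~Shamoto, \emph{A Riemann--Hilbert correspondence for cohomology theories of closed 1-forms}, arXiv:2604.17722.
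\bibitem{LLT} S.~Li, Y.~Li and X.~Tang, \emph{Picard--Lefschetz theory and alien calculus: a case study}, arXiv:2605.08867.
\bibitem{GGM} S.~Garoufalidis, J.~Gu and M.~Mari\~no, \emph{Peacock patterns and resurgence in complex Chern--Simons theory}, arXiv:2012.00062.
\bibitem{CF} S.~Crew and J.~Feldbrugge, \emph{Asymptotic evaluation of multidimensional oscillatory integrals}, arXiv:2610.22767.
\bibitem{LLL} A.~K.~Lenstra, H.~W.~Lenstra and L.~Lov\'asz, \emph{Factoring polynomials with rational coefficients}, Math.\ Ann.\ {\bf 261} (1982) 515.
\bibitem{Witten} E.~Witten, \emph{The Feynman $i\epsilon$ in string theory}, arXiv:1307.5124.
\bibitem{BFP} C.~Berkesch, J.~Forsg{\aa}rd and M.~Passare, \emph{Euler--Mellin integrals and $A$-hypergeometric functions}, Michigan Math.\ J.\ {\bf 63} (2014) 101.
\bibitem{Varchenko93} A.~Varchenko, \emph{Bilinear form of real configuration of hyperplanes}, Adv.\ Math.\ {\bf 97} (1993) 110.
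\bibitem{Zagier} D.~Zagier, \emph{Realizability of a model in infinite statistics}, Commun.\ Math.\ Phys.\ {\bf 147} (1992) 199.
\bibitem{MS} S.~Meljanac and D.~Svrtan, \emph{Study of Gram matrices in Fock representation of multiparametric canonical commutation relations, extended Zagier's conjecture, hyperplane arrangements and quantum groups}, Math.\ Commun.\ {\bf 1} (1996) 1.
\bibitem{Fairlie} D.~B.~Fairlie, \emph{A coding of real null four-momenta into world-sheet coordinates}, arXiv:0805.2263.
\bibitem{BEM} M.~M.~Baccianti, L.~Eberhardt and S.~Mizera, \emph{Precision asymptotics of string amplitudes}, arXiv:2601.09707.
\bibitem{Palais} R.~S.~Palais, \emph{Morse theory on Hilbert manifolds}, Topology {\bf 2} (1963) 299.
\end{thebibliography}

\end{document}
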